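\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator\rt{rt}

\begin{document}

\begin{abstract}
By results of Trahtman and Volkov, strongly connected aperiodic automata with $n$ states have reset words of length $\mathcal{O}(n^2)$.
This bound is lowered to $\mathcal{O}(n^{7/4}\log n)$, uniformly in the alphabet.
The reset word is built from powers of short words, which contract long paths in the comparability graph of an order preserved by the automaton.
\end{abstract}

\title[Reset words of aperiodic automata]{A power saving for reset words of strongly connected aperiodic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

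\maketitle

\section{Introduction}
Let $\mathcal{A}$ be a complete deterministic automaton with finite alphabet~$A$ and set of states~$Q$, $\#Q=n$, and write $qu$ for the state reached from $q$ by reading the word $u\in A^*$.
A word $u$ \emph{collapses} a set $S\subseteq Q$ if $Su=\{qu:\,q\in S\}$ is a singleton, and $u$ is a \emph{reset word} if it collapses~$Q$.
When reset words exist, $\mathcal{A}$ is called \emph{synchronizing}, and their minimal length is the \emph{reset threshold} $\rt(\mathcal{A})$.
The conjecture named after \v{C}ern\'y \cite{Cerny64} states that $\rt(\mathcal{A})\le(n-1)^2$.
Cubic upper bounds are proved in \cite{Frankl82,Pin83,Szykula18,Shitov19}, and \cite{Volkov22} is a survey of the subject.

The automaton is \emph{strongly connected} if every state can be reached from every state.
It is \emph{aperiodic} if $qu^m=q$ with $m\ge1$ always implies $qu=q$, that is, if all subgroups of its transition monoid are trivial.
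The languages recognized by aperiodic automata are the star-free ones \cite{Schutzenberger65}.
Examples are the automata whose letters preserve a total order on~$Q$.
In the synchronizing case, these satisfy $\rt(\mathcal{A})\le n-1$, see \cite{Ananichev-Volkov04}.

In \cite{Trahtman07}, partial orders preserved by the letters are used to show that every synchronizing aperiodic automaton satisfies $\rt(\mathcal{A})\le n(n-1)/2$.
Strongly connected aperiodic automata are always synchronizing, and for them the bound was improved in \cite{Volkov09} to $n(n+1)/6$.
To our knowledge, this is the best published bound for this class.
The known lower bounds are linear, and it is an open problem to find the true order of growth, see \cite{Volkov09,Volkov22}.

We show that the exponent~$2$ can be lowered in the strongly connected case.
Section~\ref{first} recalls the order of Trahtman and attaches a distance to it.
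Sets of small diameter are collapsed by the method of \cite{Trahtman07,Volkov09}, so the task is to decrease large distances quickly.
In Section~\ref{powers}, we show that a word which sends one state of a geodesic to another one has a power which shortens the geodesic efficiently.
Short words of this kind are found in Section~\ref{families}.
Theorem~\ref{t1} in Section~\ref{reset} then gives $\rt(\mathcal{A})=\mathcal{O}(n^{7/4}\log n)$ for all strongly connected aperiodic automata.
We do not determine the exact order of growth, and for automata that are not strongly connected we only obtain Corollary~\ref{c1}.

\section{Definitions and first results} \label{first}

Until Corollary~\ref{c1}, the automaton $\mathcal{A}$ is strongly connected and aperiodic, and $n\ge2$.
The length of a word $u$ is written~$|u|$, and $\varepsilon$ is the empty word.
Logarithms are in base~$2$.
All implied constants are absolute; in particular, they are independent of~$A$.

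By strong connectivity, the set of states reached from $q$ by words of length at most $L$ grows with $L$ until it equals~$Q$.
Hence,
\begin{equation} \label{ereach}
\#\{qu:\,|u|\le L\}\ge\min(n,L+1)\quad\mbox{for all}\ q\in Q,\ L\ge0.
\end{equation}
The \emph{orbit} of $q$ under $u$ is the set $\{qu^t:\,t\ge0\}$.

\begin{lemma} \label{l1}
If the orbit of $q$ under $u$ has at most $N$ elements, then $qu^{N-1}$ is fixed by~$u$.
In particular, $xu=y$ implies $xu^n=yu^n$.
\end{lemma}

\begin{proof}
We have $qu^s=qu^t$ for some $0\le s<t\le N$, and $qu^s$ is fixed by aperiodicity.
Taking $q=x$ and $N=n$, we get $xu^n=xu^{n+1}=yu^n$.
\end{proof}

\begin{definition}[Stable order]
A partial order $\preceq$ on $Q$ is \emph{stable} if $p\preceq q$ implies $pa\preceq qa$ for every $a\in A$.
\end{definition}

The next lemma and its proof are due to Trahtman \cite{Trahtman07}.

\begin{lemma} \label{l2}
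There exists a stable order on $Q$ which is not the equality relation.
\end{lemma}

\begin{proof}
Consider the directed graph whose vertices are the ordered pairs of distinct states, with an edge from $(p,q)$ to $(pa,qa)$ whenever $a\in A$ and $pa\ne qa$.
Let $E$ be a strongly connected component of this graph which no edge leaves.
Every word sends a pair of $E$ to a pair of $E$ or to a pair of equal states.
Thus, the reflexive and transitive closure of the relation $E$ is preserved by the letters, and it suffices to show that this relation has no cycle.

Suppose that $p_1,p_2,\ldots,p_m,p_{m+1}=p_1$ is a cycle of minimal length, with $(p_j,p_{j+1})\in E$ for $1\le j\le m$.
Then $m\ge2$, and some word $u$ satisfies $p_1u=p_2$ and $p_2u=p_3$.
By Lemma~\ref{l1}, there is a least $k\ge1$ with $p_2u^k=p_3u^k$.
We have
\[
p_1u^k=p_2u^{k-1}\ne p_3u^{k-1}=p_2u^k.
\]
Applying $u^k$ to the cycle and deleting the steps between equal states, we delete the second step and keep the first one.
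This gives a shorter cycle, a contradiction.
\end{proof}

Fix such an order.
Its \emph{comparability graph} has vertex set~$Q$, and two distinct states are adjacent if they are comparable.
Let $d$ be the distance in this graph, which is infinite between different connected components, and let $B(z,r)=\{q\in Q:\,d(z,q)\le r\}$.
A~\emph{geodesic} of length $\rho$ is a path $x_0,\ldots,x_\rho$ in this graph with $d(x_0,x_\rho)=\rho$.
Since the order is stable,
\begin{equation} \label{elip}
d(pu,qu)\le d(p,q)\quad\mbox{for all}\ p,q\in Q,\ u\in A^*.
\end{equation}
We will use this inequality without further mention.
As in \cite{Trahtman07,Volkov09}, comparable states can be merged by sending one of them to an extremal state.

\begin{lemma} \label{l3}
For every $z\in Q$ and every integer $r\ge0$, the ball $B(z,r)$ is collapsed by a word of length at most $2rn$.
\end{lemma}

\begin{proof}
Choose words $u,u'$ of length less than $n$ such that $zu$ is maximal and $zuu'$ is minimal.
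If $q\succeq z$, then $qu=zu$.
If $q\preceq z$, then $quu'=zuu'$.
Thus, $uu'$ collapses $B(z,1)$, and $B(z,r)uu'\subseteq B(zuu',r-1)$ for $r\ge1$.
The lemma follows by induction on~$r$.
\end{proof}

The following example shows how powers can do better when the diameter is large.

\begin{example}
Let $n$ be even, $Q=\{0,1,\ldots,n-1\}$, and let two letters act by
\[
qa=\max(q-2,0),\qquad qa'=\min(q+2,n-1).
\]
This automaton is strongly connected, and it is aperiodic because both letters preserve the usual order.
The zigzag order $0\prec1\succ2\prec\cdots\prec n-1$ is also stable.
For this order, $d(p,q)=|p-q|$, and Lemma~\ref{l3} only gives a quadratic bound.
However, the letter $a$ slides the geodesic $0,1,\ldots,n-1$ along itself, and $a^{n/2}$ is a reset word.
\end{example}

\section{Powers of a word} \label{powers}

If a word $u$ sends a state of a geodesic to another state of that geodesic, then $u^n$ brings the endpoints closer, by Lemma~\ref{l1}.
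The gain may be as small as~$1$, so we need an exponent which is proportional to the gain.
We will obtain one at the places where balls grow slowly.

\begin{definition}[Thin state]
Let $\lambda\ge1$.
A state $y$ is \emph{$\lambda$-thin} if $\#B(y,r)\le\lambda r$ for every integer $r\ge1$.
\end{definition}

The usual covering argument of Vitali shows that long geodesics consist mainly of thin states.

\begin{lemma} \label{l4}
A geodesic contains fewer than $5n/\lambda$ states which are not $\lambda$-thin.
\end{lemma}

\begin{proof}
For each such state $z$, choose an integer $r_z\ge1$ with $\#B(z,r_z)>\lambda r_z$.
Go through these states in order of non-increasing~$r_z$, and select $z$ if its ball is disjoint from the balls of the states selected before.
The sum of the selected radii is less than $n/\lambda$.
Every state under consideration lies in $B(z,2r_z)$ for some selected~$z$, and this ball contains at most $4r_z+1\le5r_z$ states of the geodesic.
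\end{proof}

\begin{lemma} \label{l5}
Let $\lambda\ge1$, and let $P=(x_0,\ldots,x_\rho)$ be a geodesic with $\lambda\rho\ge n$.
Let $x,y$ be distinct states of $P$ such that $y$ is $\lambda$-thin and $xu=y$ for some word~$u$.
Then, there is an integer $N\ge1$ such that $g=\rho-d(x_0u^N,x_\rho u^N)$ satisfies
\[
g\ge1\quad\mbox{and}\quad N\le168\lambda^2g.
\]
\end{lemma}

\begin{proof}
Set $\delta=d(x,y)$, $z=yu^n$ and $R=d(y,z)$.
The state $z$ is fixed by~$u$.
We have $d(yu^t,yu^{t+1})=d(xu^{t+1},yu^{t+1})\le\delta$ for all $t\ge0$, so $R$ is finite.
If $R=0$, then $xu=yu$, and we can take $N=1$.

Assume that $R\ge1$, and set
\[
N=\#B(y,3R)\le\min(n,3\lambda R),\qquad r=\min\big(\lfloor R/4\rfloor,\lfloor\rho/2\rfloor\big).
\]
Let $P'$ be a subpath of $P$ of length $r$ having $y$ as an endpoint.
For $p\in P'$ and $t\ge0$, we have $d(pu^t,z)\le d(p,z)\le R+r$.
Hence, the orbit of $p$ lies in $B(y,3R)$, and $pu^{N-1}$ is fixed by Lemma~\ref{l1}.
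In particular, $xu^N=yu^{N-1}=yu^N$.
Omitting the part between $x$ and $y$ from the image of~$P$, we obtain
\begin{equation} \label{eg1}
g\ge\delta\ge1.
\end{equation}

Next, we bound the orbits from below.
Let $p\in P'$, and let $t\ge0$ be minimal such that $f=pu^t$ is fixed by~$u$.
Then,
\[
d(y,f)\le d(y,yu^t)+d(yu^t,pu^t)\le t\delta+r,\qquad d(z,f)=d(yu^n,fu^n)\le d(y,f).
\]
It follows that $R\le2(t\delta+r)$, so the orbit of $p$ has $t+1>R/(4\delta)$ elements.
Orbits which end in different fixed states are disjoint.
Therefore,
\[
\#(P'u^N)\le\frac{4\delta N}{R}\le12\lambda\delta.
\]
The set $P'u^N$ is connected in the comparability graph, so the images of the endpoints of $P'$ are at distance at most $12\lambda\delta$.
This gives $g\ge r-12\lambda\delta$, and $r+1\le14\lambda g$ by~(\ref{eg1}).

If $r=\lfloor R/4\rfloor$, then $N\le3\lambda R\le12\lambda(r+1)\le168\lambda^2g$.
If $r=\lfloor\rho/2\rfloor$, then $N\le n\le\lambda\rho\le2\lambda(r+1)\le28\lambda^2g$.
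\end{proof}

\section{Families of distant states} \label{families}

\begin{definition}[Separation]
Let $T=(t_1,\ldots,t_b)$, $b\ge2$, be a family of states, not necessarily distinct, in one connected component of the comparability graph.
The \emph{separation} of $T$ is
\[
\Psi(T)=\sum_{i=1}^b\rho_i(T),\quad\mbox{where}\quad\rho_i(T)=\min_{j\ne i}d(t_i,t_j).
\]
\end{definition}

For $Tv=(t_1v,\ldots,t_bv)$, we have $\rho_i(Tv)\le\rho_i(T)$ for all~$i$.
We call the word $v$ \emph{rigid} if $\Psi(Tv)=\Psi(T)$, that is, if equality holds for all~$i$.

In this section, we fix a family $T$ with $\Psi(T)\ge64b\sqrt{n}$.
We write $\rho_i=\rho_i(T)$ and set
\begin{equation} \label{eparam}
\theta=\frac{\Psi(T)}{64b},\qquad\omega=\frac{n}{\theta},\qquad I=\{i:\,\rho_i\ge32\theta\}.
\end{equation}
Since $\sqrt{n}\le\theta\le n$, we have $1\le\omega\le\sqrt{n}$.
Moreover, $\sum_{i\in I}\rho_i\ge\Psi(T)/2=32b\theta$.
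From now on, \emph{thin} means $5\omega$-thin.
By Lemma~\ref{l4}, every geodesic contains fewer than $\theta$ states which are not thin.

For each $i\in I$, choose a geodesic $P_i$ of length $\rho_i$ from $t_i$ to another member of~$T$.
Let $X_i$ be the set of states of $P_i$ at distance less than $\rho_i/4$ from~$t_i$, and let $X=\bigcup_{i\in I}X_i$.
Then,
\begin{equation} \label{esize}
\#X_i\ge\rho_i/4\ge8\theta\quad\mbox{for}\ i\in I,\qquad\sum_{i\in I}\#X_i\ge8b\theta.
\end{equation}
If $v$ is rigid, then the endpoints of $P_iv$ are still at distance~$\rho_i$, so $P_iv$ is a geodesic and $v$ preserves all distances on~$P_i$.
Furthermore, the sets
\[
B_i(v)=\{z\in Q:\,d(t_iv,z)<\rho_i/2\},\quad i\in I,
\]
are pairwise disjoint, because $d(t_iv,t_jv)\ge\max(\rho_i,\rho_j)$ for $i\ne j$.
In particular, the sets $X_i$ are pairwise disjoint, and rigid words are injective on~$X$.

The next lemma provides the word to which Lemma~\ref{l5} will be applied.
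The idea is that a state of a geodesic is determined, up to two choices, by its distance to another state of the geodesic.
If most states of $X_i$ always return to their own earlier positions, then this limits the number of positions available to all states of~$X_i$, in conflict with~(\ref{ereach}).

\begin{lemma} \label{l6}
Assume that all words of length at most $\omega^3/b$ are rigid.
Then, there are distinct states $x,y\in X$ and words $v,u$ such that
\[
|v|\le\omega^3/b,\qquad|u|\le2\omega^2/b,\qquad xvu=yv,
\]
and the state $yv$ is thin.
\end{lemma}

\begin{proof}
Let $L=\lfloor\omega^2/(2b)\rfloor$.
We construct words $v_0=\varepsilon,v_1,v_2,\ldots$, and denote by $Z_s$ the set of thin states in $Xv_0\cup\cdots\cup Xv_s$.
If there is a word $u$ with $|u|\le L$ such that $Xv_su$ contains at least $\theta$ thin states outside~$Z_s$, then we take a shortest such word and set $v_{s+1}=v_su$.
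Otherwise, we stop.
By (\ref{esize}) and Lemma~\ref{l4}, we have $\#Z_0\ge\theta$, and thus $\#Z_s\ge(s+1)\theta$.
The construction therefore stops at a word $v_m$ with $m+1\le\omega$.

Let $W$ consist of the prefixes of $v_m$ and the words $v_mu$ with $|u|\le L$.
This set is closed under taking prefixes.
Its words have length at most $(m+1)L\le\omega^3/b$, so they are rigid.
Set $V_i=\sum_{s=0}^m\#B_i(v_s)$.
By disjointness, $\sum_{i\in I}V_i\le(m+1)n\le\omega n$.
In view of~(\ref{esize}), we can fix $i\in I$ such that
\begin{equation} \label{eV}
V_i\le\frac{k\omega^2}{8b},\quad\mbox{where}\ k=\#X_i.
\end{equation}

Call $p\in X_i$ an \emph{anchor} of a word $w\in W$ if $pw=pv_s$ for some $s\in\{0,\ldots,m\}$.
Let $W'$ be the set of words in $W$ with at least $k/2$ anchors, and
\[
J=\{(x,xw):\,x\in X_i,\ w\in W'\}.
\]
We claim that
\begin{equation} \label{eJ}
\#J\le4V_i\le\frac{k\omega^2}{2b}.
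\end{equation}
To see this, we count the quadruples $(x,z,p,s)$ with $(x,z)\in J$, $p\in X_i$, $0\le s\le m$,
\begin{equation} \label{equad}
z\in B_i(v_s)\quad\mbox{and}\quad d(pv_s,z)=d(p,x).
\end{equation}
Given $(x,z)\in J$, choose $w\in W'$ with $z=xw$.
For each anchor $p$ of~$w$, choose $s$ with $pw=pv_s$.
Since $w$ is rigid, $d(pv_s,z)=d(pw,xw)=d(p,x)$, and
\[
d(t_iv_s,z)\le d(t_iv_s,pv_s)+d(pv_s,z)\le d(t_i,p)+d(p,x)<\rho_i/2.
\]
So (\ref{equad}) holds, and there are at least $k\,\#J/2$ quadruples.
On the other hand, there are $kV_i$ triples $(z,p,s)$ with $z\in B_i(v_s)$.
Each of them determines $d(p,x)$, which leaves at most two possibilities for $x$ on the geodesic~$P_i$.
Thus, $k\,\#J/2\le2kV_i$, and (\ref{eJ}) follows from~(\ref{eV}).

If $W'=W$, then (\ref{ereach}), applied to the states $xv_m$, $x\in X_i$, gives
\[
\#J\ge k\min(n,L+1)>\frac{k\omega^2}{2b},
\]
where we have used that $\omega^2\le n$.
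This contradicts~(\ref{eJ}).
Hence, we can choose a shortest word $w\in W\setminus W'$.
All its proper prefixes belong to~$W'$.

Let $s$ be maximal such that $v_s$ is a prefix of~$w$.
Either $s=m$, or $w$ is a proper prefix of~$v_{s+1}$.
In both cases, the construction shows that $Xw$ contains fewer than $\theta$ thin states outside~$Z_s$.
The geodesic $P_iw$ contains fewer than $\theta$ states which are not thin.
As $w$ is injective on~$X$, the set
\[
Y=\{x\in X_i:\,x\ \mbox{is not an anchor of}\ w,\ xw\in Z_s\}
\]
has more than $k/2-2\theta\ge k/4$ elements.
By~(\ref{eJ}), some $x\in Y$ is the first coordinate of at most $2\omega^2/b$ pairs of~$J$.
For this~$x$, we have
\begin{equation} \label efew
\#\{xw':\,w'\ \mbox{is a proper prefix of}\ w\}\le2\omega^2/b.
\end{equation}

Since $xw\in Z_s$, the state $xw$ is thin, and $xw=yv_r$ for some $y\in X$ and $r\le s$.
We have $y\ne x$, because $x$ is not an anchor of~$w$.
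Set $v=v_r$, and write $w=vu'$.
The word $u'$ labels a path in the automaton from $xv$ to~$yv$.
Deleting the cycles from this path, we obtain a word $u$ with $xvu=yv$.
Apart from its last state, the new path only visits states $xw'$ with $w'$ a proper prefix of~$w$, each at most once.
Therefore, $|u|\le2\omega^2/b$.
\end{proof}

We can now bound the number of letters needed per unit decrease of the separation.

\begin{proposition} \label{p1}
There is an absolute constant $C$ with the following property.
For every family $T$ of $b\ge2$ states in one connected component with $\Psi(T)\ge64b\sqrt{n}$, there is a word $w$ such that $\Psi(Tw)<\Psi(T)$ and
\[
|w|\le C\,\frac{b^3n^4}{\Psi(T)^4}\,\big(\Psi(T)-\Psi(Tw)\big).
\]
\end{proposition}

\begin{proof}
By~(\ref{eparam}), we have $\omega^4/b=64^4b^3n^4/\Psi(T)^4$.
It is thus enough to find a number $g\ge1$ and a word of length $\mathcal{O}(\omega^4g/b)$ which decreases the separation by at least~$g$.
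If some word of length at most $\omega^3/b$ is not rigid, then we take this word and $g=1$.
Otherwise, let $x,y,v,u$ be as in Lemma~\ref{l6}, with $x\in X_i$ and $y\in X_j$.

If $i\ne j$, set $N=n$.
Lemma~\ref{l1} gives $xvu^N=yvu^N$, hence
\[
d(t_ivu^N,t_jvu^N)\le d(t_i,x)+d(y,t_j)<\tfrac12\max(\rho_i,\rho_j).
\]
Thus, $vu^N$ decreases the larger of $\rho_i$ and $\rho_j$ by at least $g=16\theta$, and $N=\omega\theta\le\omega g$.

If $i=j$, then $xv$ and $yv$ are distinct states of the geodesic~$P_iv$, and $5\omega\rho_i\ge n$.
By Lemma~\ref{l5} with $\lambda=5\omega$, there are $g\ge1$ and $N\le4200\,\omega^2g$ such that $\rho_i(Tvu^N)\le\rho_i-g$.

In both cases, the word $w=vu^N$ decreases the separation by at least~$g$, and
\[
|w|\le\frac{\omega^3}{b}+\frac{2\omega^2N}{b}=\mathcal{O}\Big(\frac{\omega^4g}{b}\Big). \qedhere
\]
\end{proof}

\section{Reset words} \label{reset}

We first treat a single connected component of the comparability graph.

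\begin{proposition} \label{p2}
There is an absolute constant $C'\ge1$ such that every connected component of the comparability graph is collapsed by a word of length at most $C'n^{7/4}\log n$.
\end{proposition}

\begin{proof}
Set $\Delta=64n^{3/4}$, and let $T$ be a family of $b\ge2$ states in one component.
We apply Proposition~\ref{p1} repeatedly, as long as the separation is at least~$b\Delta$.
If at least one step is made, then the successive separations are integers $\Psi_0>\cdots>\Psi_h\ge b\Delta>\Psi_{h+1}\ge0$, and the total length of the words used is at most
\[
Cb^3n^4\sum_{j=0}^h\frac{\Psi_j-\Psi_{j+1}}{\Psi_j^4}
\le Cb^3n^4\bigg(\int_{b\Delta}^\infty\frac{dt}{t^4}+\frac{1}{\Psi_h^3}\bigg)
\le\frac{2Cn^4}{\Delta^3}=\mathcal{O}(n^{7/4}).
\]
In any case, we obtain a word $w$ of length $\mathcal{O}(n^{7/4})$ with $\Psi(Tw)<b\Delta$.

Join two distinct indices $i,j\in\{1,\ldots,b\}$ if $d(t_iw,t_jw)<2\Delta$.
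Since $\Psi(Tw)<b\Delta$, at least $b/2$ indices are not isolated.
Take a spanning forest of the graph on these indices, color it properly with two colors, and delete a color class of maximal size.
Every deleted index has a neighbor which is kept.
This leaves a nonempty subfamily $T'$ of $Tw$ with at most $3b/4$ members such that every member of $Tw$ is at distance less than $2\Delta$ from a member of~$T'$.

Now, start with the family of all states of a component~$S$, and repeat the passage from $T$ to $T'$ until a single state $z$ is left.
This takes $\ell=\mathcal{O}(\log n)$ rounds.
Since words do not increase distances, the product of the words used sends $S$ into $B(z,\lceil2\ell\Delta\rceil)$.
This product has length $\mathcal{O}(\ell n^{7/4})$, and Lemma~\ref{l3} collapses the ball with $\mathcal{O}(\ell\Delta n)=\mathcal{O}(\ell n^{7/4})$ further letters.
\end{proof}

Our main result follows by induction on the number of states.
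The passage to the automaton of connected components is taken from \cite{Trahtman07,Volkov09}.

\begin{theorem} \label{t1}
Every strongly connected aperiodic automaton $\mathcal{A}$ with $n$ states, over an arbitrary finite alphabet, satisfies
\[
\rt(\mathcal{A})=\mathcal{O}(n^{7/4}\log n),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $F(n)=2C'n^{7/4}\log n$, with $C'$ as in Proposition~\ref{p2}.
We show that $\mathcal{A}$ has a reset word of length at most~$F(n)$.
This is clear for $n=1$.

For $n\ge2$, choose an order as in Lemma~\ref{l2}.
Its comparability graph has $n'<n$ connected components.
By~(\ref{elip}), every letter sends each component into a component, so the components are the states of an automaton~$\mathcal{A}'$, which is strongly connected.
It is also aperiodic.
Indeed, if $u^m$ sends a component $S$ into itself and $q\in S$, then $qu^{mn}$ lies in $S$ and is fixed by~$u$, hence $Su\subseteq S$.
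By induction, some word of length at most $F(n')$ sends $Q$ into one component.

If $n'\le n/2$, then Proposition~\ref{p2} completes this word to a reset word of length at most
\[
F(n')+F(n)/2\le\big(2^{-7/4}+2^{-1}\big)F(n)<F(n).
\]
If $n'>n/2$, then some component is a singleton.
At most $n-n'$ components are not singletons, so a shortest path in $\mathcal{A}'$ from any component to the set of singletons has length at most $n-n'$.
We obtain a reset word of length at most $F(n')+n-n'$.
This is at most $F(n)$, since $F(j+1)-F(j)\ge1$ for all $j\ge1$.
\end{proof}

A synchronizing automaton has exactly one strongly connected component which cannot be left.
We call its other strongly connected components \emph{transient}.

\begin{corollary} \label{c1}
Let $\mathcal{A}$ be a synchronizing aperiodic automaton with $n$ states, whose transient components have $n_1,\ldots,n_s$ states.
Then,
\[
\rt(\mathcal{A})\le\sum_{i=1}^s\frac{n_i(n_i+1)}{2}+\mathcal{O}(n^{7/4}\log n).
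\]
In particular, the bound of Theorem~\ref{t1} holds if $n_i\le n^{3/4}$ for all~$i$.
\end{corollary}

\begin{proof}
Number the transient components in such a way that no transition leads to an earlier one.
Suppose that the current image of $Q$ avoids the first $i-1$ of them and has $j\ge1$ states in the $i$-th one.
A shortest path from these $j$ states to the outside of the component visits only one of them, so its length is at most $n_i-j+1$.
After reading its label, at most $j-1$ states of the image lie in the component.
Thus, the component is emptied with at most $n_i(n_i+1)/2$ letters.
When all transient components are empty, we apply Theorem~\ref{t1} to the remaining component.
\end{proof}

The method does not cover large transient components, because a state which leaves such a component may cut the paths on which Lemma~\ref{l3} relies.
In the strongly connected case, a gap remains between Theorem~\ref{t1} and the lower bound $n-1$, which is given by the two maps $q\mapsto\max(q-1,1)$ and $q\mapsto\min(q+1,n)$ on $\{1,\ldots,n\}$.

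\end{document}
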